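\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\zz{\mathbf{z}}
\newcommand\uu{\mathbf{u}}
\newcommand\WN{W_{\ge}^{N}}
\newcommand\Her{\mathcal{H}}
\newcommand\Mat{\mathcal{M}}
\newcommand\St{\mathcal{S}}
\newcommand\Ly{\mathcal{L}}
\newcommand\I{\mathcal{I}}
\newcommand\A{\mathcal{A}}
\newcommand\cOm{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title[Addition with a non-integer parameter]{Addition of rectangular complex matrices with a non-integer parameter}
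\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular values of a sum of two independent unitarily invariant complex matrices of size $(N+\alpha)\times N$ are described by a product formula for Bessel functions. In this formula $\alpha$ may be any real number, and R\"osler's conjecture predicts that the resulting law is still a probability measure. This was known for integer $\alpha$, for $\alpha=\pm1/2$, and for $\alpha>N-1$. We prove it, in every dimension, for all positive half-integers $\alpha$ and for all real $\alpha\ge (N-1)/3$. The result holds already for Bessel functions of a matrix argument, in a range where Gindikin's theorem excludes a joint Gram matrix of the two summands. The new addition commutes with the kernels that intertwine the Laguerre processes.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{s:1}
\subsection{Addition of singular values for a real parameter}

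We study the addition of $(N+\alpha)\times N$ complex random matrices when $\alpha$ is not an integer. Let
\[
\WN=\{\xx\in\R^N\,;\,0\le x_1\le\dots\le x_N\},\qquad \Delta_N(\xx)=\prod_{k<l}(x_l-x_k).
\]
For a non-negative integer $\alpha$, a point of $\WN$ lists the squared singular values of such a matrix.

Two operations on matrices are known to make sense for every real $\alpha>-1$. The first is adding Gaussian noise. It gives the Laguerre process
\[
dX^k_t=\sqrt{2X_t^k}\,dB_t^k+\Big(-X_t^k+\alpha+1+\sum_{l\ne k}\frac{2X_t^k}{X_t^k-X_t^l}\Big)dt,\qquad 1\le k\le N,
\]
whose semigroup we denote by $T^N_{\alpha,t}$. The second is deleting a row and a column. It gives the Markov kernel $\Lambda^{N+1}_{\alpha,N}:W_\ge^{N+1}\dashrightarrow\WN$ of Bufetov and Kawamoto \cite{BK}, which intertwines $T^{N+1}_{\alpha,t}$ and $T^N_{\alpha,t}$. The operation considered here is the sum of two arbitrary independent invariant matrices.

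For a partition $\lambda$, let $s_\lambda$ be the Schur polynomial and set $(c)_\lambda=\prod_{(k,l)\in\lambda}(c+l-k)$. For $\alpha>-1$, define the Bessel function
\begin{equation}\label{e:phi}
\varphi^N_\alpha(\xx,\uu)=\sum_{\ell(\lambda)\le N}\frac{s_\lambda(\xx)s_\lambda(\uu)}{(N)_\lambda(N+\alpha)_\lambda}
=\mathrm{const}\cdot\frac{\det_{k,l=1}^N[{}_0F_1(\alpha+1;x_ku_l)]}{\Delta_N(\xx)\Delta_N(\uu)} .
\end{equation}
If $\alpha$ is a non-negative integer, $\varphi_\alpha^N(\xx,\cdot)$ is the Laplace transform of a $\mathbb U(N+\alpha)\times\mathbb U(N)$-invariant matrix with squared singular values $\xx$. Hence the squared singular values of a sum of two independent matrices of this kind have a law $\delta_\xx*_\alpha\delta_\yy$ that satisfies
\begin{equation}\label{e:prod}
\varphi^N_\alpha(\xx,\uu)\,\varphi^N_\alpha(\yy,\uu)=\int_{\WN}\varphi^N_\alpha(\zz,\uu)\,(\delta_\xx*_\alpha\delta_\yy)(d\zz),\qquad \uu\in\C^N .
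\end{equation}
For real $\alpha$, the equation \eqref{e:prod} prescribes all moments of the sum, and it is used as the definition of rectangular addition \cite{Xu}. The problem is whether these are the moments of a probability measure.

Up to squaring the variables, $\varphi^N_\alpha$ is the Dunkl--Bessel function of type $B_N$ with multiplicity $k_1=\alpha+1/2$ on the roots $\pm e_k$ and $k_2=1$ on the roots $\pm e_k\pm e_l$ \cite{R07}. The problem is thus a case of the positive product formula conjecture \cite{R03}, of which \cite{RV26} gives a recent account. For general $N$, positivity was known in three cases: non-negative integers $\alpha$, the values $\alpha=\pm1/2$, which come from the orthogonal groups, and the half-line $\alpha>N-1$, due to R\"osler \cite{R07}. In particular, the only values known to work in all dimensions were those attached to a compact group.

Set
\[
\alpha_N=\frac12\Big\lceil\frac{2(N-2)}{3}\Big\rceil,\qquad
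\A_N=\Big\{0,\frac12,1,\frac32,2,\dots\Big\}\cup[\alpha_N,\infty).
\]
Note that $\alpha_N\le (N-1)/3$ and $\A_{N+1}\subset\A_N$. Our first main result is the following.

\begin{thm}\label{t:1}
Let $N\ge1$ and $\alpha\in\A_N$. For any $\xx,\yy\in\WN$, there exists a unique compactly supported probability measure $\delta_\xx*_\alpha\delta_\yy$ on $\WN$ satisfying \eqref{e:prod}. It depends weakly continuously on $(\xx,\yy)$, and $\sqrt{z_N}\le\sqrt{x_N}+\sqrt{y_N}$ holds on its support.
\end{thm}

Thus the conjecture holds in every rank for all multiplicities $(k_1,1)$ such that $2k_1$ is a non-negative integer. For $N=2$, Theorem~\ref{t:1} covers all $\alpha\ge0$. For $N=3$ it covers all $\alpha\ge1/2$, and for $N\le5$ all $\alpha\ge1$.

We extend $*_\alpha$ bilinearly to probability measures. It is compatible with the two operations recalled above.

\begin{cor}\label{c:1}
\begin{itemize}
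\item[(i)] If $\alpha\in\A_{N+1}$, then for any $\xx,\yy\in W_\ge^{N+1}$ we have
\[
(\delta_\xx*_\alpha\delta_\yy)\Lambda^{N+1}_{\alpha,N}=(\delta_\xx\Lambda^{N+1}_{\alpha,N})*_\alpha(\delta_\yy\Lambda^{N+1}_{\alpha,N}).
\]
\item[(ii)] If $\alpha\in\A_N$, then the Markov kernels $\Theta_\yy(\xx,\cdot)=\delta_\xx*_\alpha\delta_\yy$ satisfy
\[
\Theta_\yy T^N_{\alpha,t}=T^N_{\alpha,t}\Theta_{e^{-t}\yy},\qquad \yy\in\WN,\ t\ge0 .
\]
\end{itemize}
\end{cor}

\subsection{Interpretation in terms of positive definite matrices}

Theorem~\ref{t:1} comes from a stronger statement, in which the eigenvectors are kept. Let $\Mat_N$ be the space of complex matrices of order $N$, let $\Her_N\subset\Mat_N$ be the space of Hermitian matrices, and let $\Omega_N\subset\Her_N$ be the cone of positive definite matrices. For $\mu>N-1$, the modified Bessel function of a matrix argument \cite{Herz,FK} is the entire function
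\[
\I_\mu(X)=\sum_{\ell(\lambda)\le N}\frac{s_\lambda(X)}{h_\lambda\,(\mu)_\lambda},\qquad X\in\Mat_N .
\]
Here $h_\lambda$ is the product of the hook lengths, and $s_\lambda$ is evaluated at the eigenvalues of $X$. Throughout the paper, $\mu=N+\alpha$.

\begin{thm}\label{t:2}
Let $N\ge1$ and $\alpha\in\A_N$. Then the following hold.
\begin{itemize}
\item[(i)] There is a positive measure on $\Her_N^3$ whose Laplace transform is
\begin{equation}\label{e:hankel}
(H_0,H_1,H_2)\longmapsto\det\begin{pmatrix}H_0&H_1\\H_1&H_2\end{pmatrix}^{-\mu}
\end{equation}
wherever the block matrix is positive definite.
\item[(ii)] For any $A,B\in\cOm_N$, there is a unique compactly supported probability measure $\rho_{A,B}$ on $\cOm_N$ such that
\begin{equation}\label{e:matprod}
\I_\mu(AS)\,\I_\mu(BS)=\int\I_\mu(CS)\,\rho_{A,B}(dC),\qquad S\in\Mat_N .
\end{equation}
It is weakly continuous in $(A,B)$, and $\|C\|^{1/2}\le\|A\|^{1/2}+\|B\|^{1/2}$ on its support.
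\end{itemize}
\end{thm}

For integer $\alpha$, the measure $\rho_{A,B}$ is the law of $(X+Y)^*(X+Y)$, where $X,Y$ are independent, left invariant, and satisfy $X^*X=A$, $Y^*Y=B$. R\"osler \cite{R07} proved (ii) for $\alpha>N-1$ by continuing the law of the cross term $Y^*X$ analytically in $\alpha$. This amounts to constructing the Gram matrix of the $2N$ columns of $X$ and $Y$ in dimension $N+\alpha$. By Gindikin's theorem \cite{Gin}, that Gram matrix has no positive law if $\alpha<N-1$ is not an integer. The same obstruction is known to destroy the positivity of Sonine formulas for $\varphi_\alpha^N$ \cite{RV21}.

Theorem~\ref{t:2} shows that addition can survive this obstruction. The sum depends only on the Hermitian part of the cross term, and we integrate out the remaining part. The domain of this integral is the solution set of a Riccati inequality, which matrix inversion turns into a linear inequality. The inversion is a classical device of control theory \cite{Wil,LR}. Its Jacobian replaces $\alpha$ by $2\alpha$ in Gindikin's condition, and this is the source of the half-integers. Part (i) is a complete monotonicity statement of the kind studied by Scott and Sokal \cite{SS}.

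\begin{remark}
We do not settle the problem for all $\alpha$. Our results say nothing about $0<\alpha<\alpha_N$ when $2\alpha$ is not an integer, nor about $-1/2<\alpha<0$, and we do not claim that $\A_N$ is optimal. The proof is specific to complex matrices.
\end{remark}

\subsection{Organisation of this paper}
In Section~\ref{s:2}, we reduce Theorem~\ref{t:2} to the positivity of one distribution $n_\alpha$. Section~\ref{s:3} establishes this positivity, first for half-integers and then for $\alpha>\alpha_N$. Theorem~\ref{t:1} and Corollary~\ref{c:1} are derived in Section~\ref{s:4}.

\section{Riesz distributions}\label{s:2}
\subsection{Riesz distributions and Bessel functions}

The facts in this subsection are taken from \cite[Chapters VII and XV]{FK}. We equip $\Her_N$ with the Lebesgue measure of the inner product $\tr XY$, and $\Mat_N$ with that of $\C^{N^2}$. The letter $c$ stands for positive constants that may change from line to line and never depend on $\alpha$.

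Put $\Gamma_N(s)=(2\pi)^{N(N-1)/2}\prod_{k=0}^{N-1}\Gamma(s-k)$. For $\Rea s>N-1$, the Riesz measure is
\[
R_s(dQ)=R^N_s(dQ)=\Gamma_N(s)^{-1}(\det Q)^{s-N}\mathbf 1_{\Omega_N}(Q)\,dQ .
\]
It extends to an entire family of tempered distributions supported in $\cOm_N$, and
\begin{equation}\label{e:lap}
\langle R_s,e^{-\tr H\,\cdot}\rangle=(\det H)^{-s},\qquad H\in\Omega_N .
\end{equation}
Gindikin's theorem states that $R_s$ is a positive measure if and only if
\begin{equation}\label{e:gin}
s\in\{0,1,\dots,N-1\}\cup(N-1,\infty).
\end{equation}
Let $\det(\partial)$ be the constant coefficient operator with $\det(\partial)e^{\tr HQ}=(\det H)e^{\tr HQ}$. Then $R_s=\det(\partial)R_{s+1}$. Consequently, if $g$ is smooth and its support meets $\cOm_N$ in a compact set, then
\begin{equation}\label{e:shift}
\langle R_s,g\rangle=\frac1{\Gamma_N(s+N)}\int_{\Omega_N}(\det Q)^{s}\,\big[\det(-\partial)^Ng\big](Q)\,dQ,\qquad\Rea s\ge0 .
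\end{equation}

For $\mu>N-1$ and $A,S\in\cOm_N$, we have $\I_\mu(AS)=\I_\mu(SA)\ge0$ and
\begin{equation}\label{e:bes}
\int\I_\mu(AS)\,e^{-\tr HS}R_\mu(dS)=(\det H)^{-\mu}e^{\tr AH^{-1}},\qquad H\in\Omega_N .
\end{equation}

\subsection{Reduction to a single distribution}

For $\Rea\alpha\ge0$ and $\phi\in C_c^\infty(\Her_N\times\Her_N)$, set
\begin{equation}\label{e:n}
n_\alpha(\phi)=\pi^{-N^2}\int_{\Mat_N}\big\langle R_\alpha,\ Q\mapsto\phi(Z^*Z+Q,\ Z+Z^*)\big\rangle\,dZ .
\end{equation}
For integer $\alpha$, this describes the pair $(X^*X,\,X^*Y+Y^*X)$ when $Y^*Y=1$ and $X$ is distributed according to Lebesgue measure.

The function of $(Z,Q)$ in \eqref{e:n} has compact support in $\Mat_N\times\cOm_N$. By \eqref{e:shift}, $n_\alpha$ is therefore a distribution, and $n_\alpha(\phi)$ is holomorphic for $\Rea\alpha>0$.

For $A,B\in\cOm_N$, put
\[
\mathcal C(A,B)=\{M\in\Her_N\,;\,A+tM+t^2B\ge0\text{ for all }t\in\R\}.
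\]
Taking the discriminant of $v^*(A+tM+t^2B)v$ for unit vectors $v$, we obtain
\begin{equation}\label{e:bound}
\|M\|\le2\|A\|^{1/2}\|B\|^{1/2},\qquad M\in\mathcal C(A,B).
\end{equation}
If $A=Z^*Z+Q$ and $M=Z+Z^*$, then
\begin{equation}\label{e:square}
A+tM+t^2=(Z+t)^*(Z+t)+Q .
\end{equation}
Hence $n_\alpha$ is supported on the pairs $(A,M)$ with $A\in\cOm_N$ and $M\in\mathcal C(A,1)$.

\begin{prop}\label{p:red}
Let $\alpha\ge0$, and suppose that $n_\alpha(\phi)\ge0$ for all $\phi\ge0$. Then both conclusions of Theorem~\ref{t:2} hold for this $\alpha$.
\begin{proof}
By assumption, $n_\alpha$ is a Radon measure. For $H_0\in\Omega_N$ and $H_1\in\Her_N$, the formula \eqref{e:lap} and a Gaussian integration in $Z$ give
\begin{equation}\label{e:nlap}
\int e^{-\tr H_0A-\tr H_1M}\,n_\alpha(dA,dM)=(\det H_0)^{-\mu}e^{\tr H_1^2H_0^{-1}} .
\end{equation}
To justify the use of this test function, multiply it by $\chi(\tr A/r)$, where $\chi$ is a smooth non-increasing cut-off, and let $r\to\infty$. Monotone convergence applies to the measure $n_\alpha$, and dominated convergence applies to \eqref{e:n} written by means of \eqref{e:shift}.

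Taking $H_1=0$, we see that the $A$-marginal of $n_\alpha$ is $R_\mu$. Thus $n_\alpha=R_\mu(dA)\nu_A(dM)$, where $\nu_A$ is a probability measure on $\mathcal C(A,1)$. We compare \eqref{e:nlap} with \eqref{e:bes} and use the uniqueness of Laplace transforms. This shows that, for almost every $A$,
\[
\int e^{-\tr HM}\nu_A(dM)=\I_\mu(AH^2)
\]
for all $H$ in a countable dense subset of $\Her_N$, and hence for all $H\in\Her_N$.

For $B\in\Omega_N$ and almost every $A$, let $\nu_{A,B}$ be the image of $\nu_{B^{-1/2}AB^{-1/2}}$ under $M\mapsto B^{1/2}MB^{1/2}$. It is a probability measure on $\mathcal C(A,B)$, and
\begin{equation}\label{e:nu}
\int e^{-\tr HM}\nu_{A,B}(dM)=\I_\mu(AHBH),\qquad H\in\Her_N .
\end{equation}
The supports are locally uniformly bounded by \eqref{e:bound}, and the right hand side of \eqref{e:nu} is continuous in $(A,B)$. Taking weak limits, we obtain a probability measure on $\mathcal C(A,B)$ satisfying \eqref{e:nu} for all $A,B\in\cOm_N$. It is weakly continuous in $(A,B)$.

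Define $m(dA,dM,dB)=R_\mu(dA)R_\mu(dB)\nu_{A,B}(dM)$. Integrating in $M$, $A$, $B$, in this order, we get
\[
\int e^{-\tr(H_0A+H_1M+H_2B)}\,dm=(\det H_0)^{-\mu}\det(H_2-H_1H_0^{-1}H_1)^{-\mu}
\]
from \eqref{e:nu}, \eqref{e:bes} and \eqref{e:lap}. This equals \eqref{e:hankel}, so (i) holds.

Let $\rho_{A,B}$ be the law of $C=A+M+B$ under $\nu_{A,B}$. It is supported in $\cOm_N$, and \eqref{e:bound} gives the bound on $\|C\|$. Both sides of \eqref{e:matprod} are continuous and non-negative for $(A,B,S)\in\cOm_N^3$. We integrate them against
\[
e^{-\tr(H_0A+H_2B+HS)}R_\mu(dA)R_\mu(dB)R_\mu(dS),\qquad H_0,H_2\in\Omega_N,\quad H>H_0^{-1}+H_2^{-1}.
\]
By \eqref{e:bes} and \eqref{e:lap}, the left hand side gives
\[
\big[\det H_0\,\det H_2\,\det(H-H_0^{-1}-H_2^{-1})\big]^{-\mu}.
\]
On the right hand side, we integrate in $S$ by \eqref{e:bes} and then use (i). The result is
\[
\bigg[\det H\,\det\begin{pmatrix}H_0-H^{-1}&-H^{-1}\\-H^{-1}&H_2-H^{-1}\end{pmatrix}\bigg]^{-\mu}.
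\]
The two expressions in brackets are equal. Indeed, they are the two Schur complement expansions of the determinant of the positive definite matrix
\[
\begin{pmatrix}H_0&0&1\\0&H_2&1\\1&1&H\end{pmatrix}.
\]
Hence \eqref{e:matprod} holds on $\cOm_N^3$. It extends to all $S\in\Mat_N$, because both sides are entire in $S$.

Finally, by \eqref{e:bes}, the right hand side of \eqref{e:matprod} determines $\int e^{\tr CH^{-1}}\rho_{A,B}(dC)$ for all $H\in\Omega_N$. This proves the uniqueness.
\end{proof}
\end{prop}

\section{Positivity of the distributions $n_\alpha$}\label{s:3}
\subsection{From the Riccati inequality to the Lyapunov inequality}

Let $\St_N$ be the set of matrices $\zeta\in\Mat_N$ all of whose eigenvalues $\zeta_1,\dots,\zeta_N$ have positive real part. For $\zeta\in\Mat_N$, consider the mutually adjoint operators
\[
\Ly_\zeta X=\zeta^*X+X\zeta,\qquad\Ly^*_\zeta X=\zeta X+X\zeta^*
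\]
on $\Her_N$. Their determinant is a polynomial in the entries of $\zeta$ and $\zeta^*$, namely
\[
j(\zeta)=\prod_{k=1}^N2\Rea\zeta_k\prod_{k<l}|\bar\zeta_k+\zeta_l|^2 .
\]
For $\zeta\in\St_N$, we have
\begin{equation}\label{e:inv}
\Ly_\zeta^{-1}Y=\int_0^\infty e^{-t\zeta^*}Ye^{-t\zeta}dt,\qquad
\Ly_\zeta^{*-1}Q=\int_0^\infty e^{-t\zeta}Qe^{-t\zeta^*}dt,
\end{equation}
so both inverses map $\Omega_N$ into itself. Conversely, let $\Sigma\in\Omega_N$. If $\zeta v=\zeta_kv$, then $v^*(\Ly_\zeta\Sigma)v=2\Rea\zeta_k\,v^*\Sigma v$. Therefore
\begin{equation}\label{e:lyap}
\Ly_\zeta\Sigma>0\ \Longrightarrow\ \zeta\in\St_N,\qquad\qquad \Ly_\zeta\Sigma\ge0\ \Longrightarrow\ j(\zeta)\ge0 .
\end{equation}

We quote the matrix Fej\'er--Riesz theorem in the following form \cite{GLR}. If $A,M\in\Her_N$ and $A+tM+t^2>0$ for all real $t$, then there is a unique $\zeta\in\St_N$ with $A+tM+t^2=(t-i\zeta)^*(t-i\zeta)$. In other words, the map
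\[
\kappa(\zeta)=(\zeta^*\zeta,\ i\zeta^*-i\zeta)
\]
is a bijection from $\St_N$ onto the set of such pairs $(A,M)$.

\begin{lem}\label{l:ric}
For real $\alpha>N-1$, we have
\[
n_\alpha(\phi)=c\int_{\St_N}\phi(\kappa(\zeta))f_\alpha(\zeta)\,d\zeta,\qquad
f_\alpha(\zeta)=\int\det\big(\Ly_\zeta^{*-1}(1+Q)\big)^{-2\alpha}R_\alpha(dQ).
\]
\begin{proof}
In this range, $R_\alpha$ has a density on $\Omega_N$. By \eqref{e:square}, only pairs $(A,M)=\kappa(\zeta)$ with $\zeta\in\St_N$ contribute to \eqref{e:n}.

Fix such a pair. The matrices $Z$ with $Z+Z^*=M$ are $Z=-i(\zeta-K)$ with $K\in\Her_N$, and for these
\[
A-Z^*Z=\Ly_\zeta K-K^2 .
\]
Hence the density of $n_\alpha$ at $(A,M)$ is
\begin{equation}\label{e:ric}
\frac c{\Gamma_N(\alpha)}\int_{\Ly_\zeta K>K^2}\det(\Ly_\zeta K-K^2)^{\alpha-N}dK .
\end{equation}

On the domain of integration we have $\Ly_\zeta K>0$, and so $K>0$. Substitute $K=X^{-1}$. Then
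\[
\Ly_\zeta K-K^2=X^{-1}(\Ly_\zeta^*X-1)X^{-1},\qquad dK=(\det X)^{-2N}dX .
\]
Since $\Ly^*_\zeta X>1$ implies $X>0$, the expression \eqref{e:ric} equals
\[
\frac c{\Gamma_N(\alpha)}\int_{\Ly^*_\zeta X>1}\det(\Ly_\zeta^*X-1)^{\alpha-N}(\det X)^{-2\alpha}dX=\frac{c\,f_\alpha(\zeta)}{j(\zeta)} .
\]
In the last step we put $Q=\Ly^*_\zeta X-1$.

It remains to change variables from $(A,M)$ to $\zeta$. The matrix $M$ is a constant multiple of the anti-Hermitian part of $\zeta$. The derivative of $A=\zeta^*\zeta$ with respect to the Hermitian part of $\zeta$ is $\Ly_\zeta$. Thus $dA\,dM=c\,j(\zeta)\,d\zeta$, and the lemma follows.
\end{proof}
\end{lem}

The next lemma exchanges the parameter of the Riesz measure with the exponent of the determinant. We shall use it in two different dimensions.

\begin{lem}\label{l:dual}
Let $\zeta\in\St_q$, $X\in\Omega_q$, and $a,b>q-1$. Then
\[
\int\det(X+\Ly_\zeta^{*-1}Q)^{-b}R^q_a(dQ)=\int e^{-\tr XY}\det(\Ly_\zeta^{-1}Y)^{-a}R^q_b(dY).
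\]
\begin{proof}
By \eqref{e:lap} and Tonelli's theorem, both sides are the integral of
\[
\exp\big(-\tr XY-\tr Y\Ly_\zeta^{*-1}Q\big)=\exp\big(-\tr XY-\tr Q\Ly_\zeta^{-1}Y\big)
\]
with respect to $R^q_a(dQ)R^q_b(dY)$.
\end{proof}
\end{lem}

\subsection{Half-integer parameters}

Lemma~\ref{l:dual} expresses $f_\alpha$ through $R_{2\alpha}$ instead of $R_\alpha$. However, the integrand $\det(\Ly_\zeta^{-1}Y)^{-\alpha}$ is singular, so this expression cannot be continued in $\alpha$ as it stands. We now integrate over $\zeta$ as well, in coordinates in which $R_{2\alpha}$ acts on a smooth function.

Let $\mathcal V$ be the real vector space of lower triangular matrices with purely imaginary diagonal. Let $\mathcal D=\{\sigma\in\R^N\,;\,\sigma_1>\dots>\sigma_N>0\}$, and identify $\sigma$ with $\diag(\sigma)$. For $\sigma\in\mathcal D$, $V\in\mathcal V$ and $Y\in\Her_N$, define $\zeta=\zeta(\sigma,V,Y)$ by
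\begin{equation}\label{e:zeta}
\zeta_{lk}=V_{lk},\qquad\zeta_{kk}=V_{kk}+\frac{Y_{kk}}2,\qquad
\zeta_{kl}=\sqrt{\frac{\sigma_l}{\sigma_k}}\,Y_{kl}-\frac{\sigma_l}{\sigma_k}\,\overline{V_{lk}}\qquad(k<l).
\end{equation}
For fixed $\sigma$, this is a real linear bijection $\mathcal V\times\Her_N\to\Mat_N$. Comparing entries, we find
\begin{equation}\label{e:jac}
\Ly_\zeta\sigma=\sigma^{1/2}Y\sigma^{1/2},\qquad d\zeta=c\prod_{k<l}\frac{\sigma_l}{\sigma_k}\;dV\,dY .
\end{equation}

Given $\phi\in C_c^\infty(\Her_N\times\Her_N)$, set
\[
\Phi(\zeta)=j(\zeta)\int_{\mathbb U(N)}\phi\big(\kappa(U\zeta U^*)\big)\,dU,\qquad\zeta\in\Mat_N,
\]
where $dU$ is the Haar probability measure. Since $\kappa$ is proper on $\Mat_N$, we have $\Phi\in C_c^\infty(\Mat_N)$.

\begin{prop}\label{p:double}
For $\Rea\alpha>0$, we have
\begin{equation}\label{e:double}
n_\alpha(\phi)=c\int_{\mathcal D}w_\alpha(\sigma)\int_{\mathcal V}\big\langle R_{2\alpha},\ Y\mapsto\Phi(\zeta(\sigma,V,Y))\big\rangle\,dV\,d\sigma,
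\end{equation}
where
\[
w_\alpha(\sigma)=\prod_{k=1}^N\sigma_k^{\alpha-1}e^{-\sigma_k}\prod_{k<l}\Big(1-\frac{\sigma_l}{\sigma_k}\Big)^2 .
\]
\begin{proof}
We first take $\alpha>N-1$ real. Apply Lemma~\ref{l:dual} with $q=N$, $a=\alpha$, $b=2\alpha$ and $X=\Ly_\zeta^{*-1}1$. In the resulting integral, substitute $Y=\Ly_\zeta\Sigma$. Then $\tr XY=\tr\Sigma$, and
\[
f_\alpha(\zeta)=\frac{j(\zeta)}{\Gamma_N(2\alpha)}\int_{\Sigma>0,\ \Ly_\zeta\Sigma>0}\det(\Ly_\zeta\Sigma)^{2\alpha-N}(\det\Sigma)^{-\alpha}e^{-\tr\Sigma}\,d\Sigma .
\]
We insert this in Lemma~\ref{l:ric} and integrate over $\zeta$ first. The condition $\zeta\in\St_N$ may be dropped by \eqref{e:lyap}.

Write $\Sigma=U\sigma U^*$, so that $d\Sigma=c\,\Delta_N(\sigma)^2d\sigma\,dU$, and replace $\zeta$ by $U\zeta U^*$. We obtain
\[
n_\alpha(\phi)=\frac c{\Gamma_N(2\alpha)}\int_{\mathcal D}\Delta_N(\sigma)^2\prod_{k=1}^N\sigma_k^{-\alpha}e^{-\sigma_k}\int_{\Ly_\zeta\sigma>0}\det(\Ly_\zeta\sigma)^{2\alpha-N}\Phi(\zeta)\,d\zeta\,d\sigma .
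\]
In the coordinates \eqref{e:zeta}, the inner domain is $\{Y>0\}$, and $\det(\Ly_\zeta\sigma)=\det Y\prod_k\sigma_k$. Moreover,
\[
\Delta_N(\sigma)^2\prod_{k<l}\frac{\sigma_l}{\sigma_k}=\prod_{k=1}^N\sigma_k^{N-1}\prod_{k<l}\Big(1-\frac{\sigma_l}{\sigma_k}\Big)^2 .
\]
The total power of $\sigma_k$ is $-\alpha+(2\alpha-N)+(N-1)=\alpha-1$. Together with \eqref{e:jac}, this proves \eqref{e:double} for $\alpha>N-1$.

We next show that the right hand side of \eqref{e:double} is holomorphic for $\Rea\alpha>0$. Put $g_{\sigma,V}(Y)=\Phi(\zeta(\sigma,V,Y))$. All coefficients in \eqref{e:zeta} are at most $1$ in modulus, so every derivative of $g_{\sigma,V}$ is bounded uniformly in $(\sigma,V)$.

Choose $r$ such that all entries of $\zeta$ have modulus at most $r$ on the support of $\Phi$. By the first two formulas in \eqref{e:zeta}, $g_{\sigma,V}$ vanishes identically if some entry of $V$ exceeds $r$ in modulus. It is also supported in the set where $|Y_{kk}|\le2r$ for all $k$. This set meets $\cOm_N$ in a compact set that does not depend on $(\sigma,V)$.

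By \eqref{e:shift}, the inner integral in \eqref{e:double} is therefore holomorphic in $\alpha$. It is bounded uniformly in $\sigma$ and locally uniformly in $\alpha$. Since $|w_\alpha(\sigma)|\le\prod_k\sigma_k^{\Rea\alpha-1}e^{-\sigma_k}$, the integral over $\mathcal D$ converges locally uniformly for $\Rea\alpha>0$.

Both sides of \eqref{e:double} are thus holomorphic in this half-plane, and they agree on a half-line. Hence they agree everywhere.
\end{proof}
\end{prop}

\begin{cor}\label{c:half}
The distribution $n_\alpha$ is positive if $2\alpha$ is a non-negative integer, and also if $2\alpha>N-1$.
\begin{proof}
For $\alpha=0$, this is clear from \eqref{e:n}, since $R_0=\delta_0$. In the other cases, $w_\alpha\ge0$, and $R_{2\alpha}$ is a positive measure on $\cOm_N$ by \eqref{e:gin}. For $Y\in\cOm_N$, the relations \eqref{e:jac} and \eqref{e:lyap} give $j(\zeta(\sigma,V,Y))\ge0$. Hence the integrand in \eqref{e:double} is non-negative whenever $\phi\ge0$.
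\end{proof}
\end{cor}

\begin{remark}
When $2\alpha$ is a positive integer, $R_{2\alpha}$ is a constant multiple of the image of Lebesgue measure on the $2\alpha\times N$ complex matrices under $\eta\mapsto\eta^*\eta$. The formula \eqref{e:double} then describes $n_\alpha$ by an explicit weighted matrix model. In this model, the $\alpha$ extra rows, which do not exist, are replaced by $2\alpha$ genuine rows.
\end{remark}

\subsection{The continuous range}

To go below $(N-1)/2$, we split $R_\alpha$ into two factors. The first factor is positive, and Lemma~\ref{l:dual} is applied only to the second.

We need Landau's theorem in the following form. Let $\Xi>0$ be a measurable function on a space with a positive measure $\omega$. Suppose that $\int\Xi^s d\omega$ is finite for all large real $s$ and extends holomorphically to $\Rea s>s_0$. Then the integral converges, and equals its extension, for all real $s>s_0$. Indeed, the contribution of $\{\Xi\ge1\}$ is entire in $s$. The contribution of $\{\Xi<1\}$ is the Laplace transform of a positive measure, and the abscissa of convergence of such a transform is a singular point \cite[Chapter II, Theorem 5b]{Wid}.

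\begin{prop}\label{p:cont}
Let $p,q\ge1$ be integers with $p+q=N$. Then $n_\alpha$ is positive for all real $\alpha>\max\{p-1,(q-1)/2\}$.
\begin{proof}
We first take $\alpha>N-1$ and compute $f_\alpha(\zeta)$. This function is invariant under unitary conjugation. We may therefore replace $\zeta$ by an upper triangular conjugate, chosen in a Borel way. Let $\zeta'\in\St_q$ be its upper left corner of order $q$.

Write $Q\in\Omega_N$ as
\[
Q=Q_1+\begin{pmatrix}Q'&0\\0&0\end{pmatrix},\qquad Q_1=\begin{pmatrix}GD^{-1}G^*&G\\G^*&D\end{pmatrix},
\]
where $Q'\in\Omega_q$, $D\in\Omega_p$, and $G$ is a complex $q\times p$ matrix. Since $\det Q=\det D\det Q'$ and $\Gamma_N(\alpha)=c\,\Gamma_p(\alpha)\Gamma_q(\alpha-p)$, we have
\[
R^N_\alpha(dQ)=\frac c{\Gamma_p(\alpha)}(\det D)^{\alpha-N}dD\,dG\,R^q_{\alpha-p}(dQ').
\]
Because $\zeta$ is upper triangular, \eqref{e:inv} gives
\[
\Ly_\zeta^{*-1}(1+Q)=X_1+\begin{pmatrix}\Ly_{\zeta'}^{*-1}Q'&0\\0&0\end{pmatrix},\qquad X_1=\Ly_\zeta^{*-1}(1+Q_1)\in\Omega_N .
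\]
Let $\delta>0$ be the determinant of the lower right corner of order $p$ of $X_1$, and let $X'\in\Omega_q$ be the Schur complement of this corner. Both depend only on $(\zeta,D,G)$, and
\[
\det\big(\Ly_\zeta^{*-1}(1+Q)\big)=\delta\,\det\big(X'+\Ly_{\zeta'}^{*-1}Q'\big).
\]
We apply Lemma~\ref{l:dual} in dimension $q$, with $a=\alpha-p$ and $b=2\alpha$. This yields
\begin{multline*}
\Gamma_p(\alpha)\Gamma_q(2\alpha)f_\alpha(\zeta)\\
=c\int(\det D)^{\alpha-N}\delta^{-2\alpha}(\det Y)^{2\alpha-q}\det(\Ly_{\zeta'}^{-1}Y)^{p-\alpha}e^{-\tr X'Y}\,dY\,dD\,dG,
\end{multline*}
where $Y$ runs over $\Omega_q$.

Now fix $\phi\ge0$. By Lemma~\ref{l:ric}, for $\alpha>N-1$ we have
\begin{equation}\label{e:landau}
\Gamma_p(\alpha)\Gamma_q(2\alpha)\,n_\alpha(\phi)=\int\Xi^\alpha\,d\omega,\qquad
\Xi=\frac{\det D\,(\det Y)^2}{\delta^2\det(\Ly_{\zeta'}^{-1}Y)}>0 .
\end{equation}
Here $\omega$ is a positive measure in the variables $(\zeta,D,G,Y)$ that does not depend on $\alpha$.

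Put $s_0=\max\{p-1,(q-1)/2\}\ge0$. The left hand side of \eqref{e:landau} is holomorphic for $\Rea\alpha>s_0$. By Landau's theorem, \eqref{e:landau} holds for all real $\alpha>s_0$. Both Gamma factors are positive there, and hence $n_\alpha(\phi)\ge0$.
\end{proof}
\end{prop}

\medskip
\noindent
{\em Proof of Theorem~\ref{t:2}}\quad
By Proposition~\ref{p:red}, it suffices to show that $n_\alpha$ is positive for $\alpha\in\A_N$. Corollary~\ref{c:half} covers the integers and half-integers, among them $\alpha_N$, and it covers all $\alpha\ge0$ when $N=1$.

Let $N\ge2$ and $\alpha>\alpha_N$. Put $m=2\alpha_N$, $p=\lfloor m/2\rfloor+1$ and $q=N-p$. Since $m\le N-2$, we have $q\ge1$. Clearly $p-1\le\alpha_N$. Furthermore, $3m/2\ge N-2$ implies $m+\lfloor m/2\rfloor\ge N-2$, that is, $(q-1)/2\le\alpha_N$. Thus Proposition~\ref{p:cont} applies.
\qed

\section{Proof of Theorem~\ref{t:1}}\label{s:4}

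We have $\int s_\lambda(UCU^*S)\,dU=s_\lambda(C)s_\lambda(S)/s_\lambda(1)$ and $s_\lambda(1)=(N)_\lambda/h_\lambda$, where $1$ is the identity matrix. Therefore
\begin{equation}\label{e:avg}
\varphi_\alpha^N(\zz,\uu)=\int_{\mathbb U(N)}\I_\mu(UCU^*S)\,dU
\end{equation}
whenever $C$ and $S$ have eigenvalues $\zz$ and $\uu$.

For a probability measure $m$ on $\WN$ with a finite exponential moment, write
\[
\widehat m(\uu)=\int\varphi_\alpha^N(\zz,\uu)\,m(d\zz).
\]
By \eqref{e:phi}, the Taylor series of $\widehat m$ determines $\int s_\lambda\,dm$ for all $\lambda$. These are the moments of the symmetrisation of $m$, so $\widehat m$ determines $m$.

\medskip
\noindent
{\em Proof of Theorem~\ref{t:1}}\quad
Let $U_1,U_2\in\mathbb U(N)$ be independent and Haar distributed, and put $A=U_1\diag(\xx)U_1^*$ and $B=U_2\diag(\yy)U_2^*$. Given $(A,B)$, let $C$ have the law $\rho_{A,B}$ of Theorem~\ref{t:2}. Define $\delta_\xx*_\alpha\delta_\yy$ as the law of the ordered eigenvalues of $C$.

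By \eqref{e:matprod} and \eqref{e:avg}, we have
\[
\varphi^N_\alpha(\xx,\uu)\,\varphi_\alpha^N(\yy,\uu)=\mathbb E\,\I_\mu(CS)
\]
for every $S$ with eigenvalues $\uu$. Averaging over the unitary conjugates of $S$, we obtain \eqref{e:prod}. The support bound and the continuity are inherited from $\rho_{A,B}$. The uniqueness holds because $\widehat m$ determines $m$.
\qed

\medskip
\noindent
{\em Proof of Corollary~\ref{c:1}}\quad
(i) By \cite{BK}, we have $\Lambda^{N+1}_{\alpha,N}=\Lambda_N^{N+1}\Lambda^N_{\alpha,N}$. These kernels are weakly continuous, and at interior points they are given by
\begin{align*}
\Lambda^{N+1}_N(\xx,d\zz)&=N!\,\frac{\Delta_N(\zz)}{\Delta_{N+1}(\xx)}\,\mathbf 1_{\{x_1\le z_1\le\dots\le z_N\le x_{N+1}\}}\,d\zz,\\
\Lambda^N_{\alpha,N}(\zz,d\yy)&=\prod_{k=1}^N\frac{(\alpha+k)\,y_k^\alpha}{z_k^{\alpha+1}}\cdot\frac{\Delta_N(\yy)}{\Delta_N(\zz)}\,\mathbf 1_{\{0\le y_1\le z_1\le\dots\le y_N\le z_N\}}\,d\yy .
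\end{align*}
Integrating the determinant $\Delta_Ns_\lambda$ row by row, we get
\[
\Lambda^{N+1}_{\alpha,N}s_\lambda=\frac{(N)_\lambda(N+\alpha)_\lambda}{(N+1)_\lambda(N+1+\alpha)_\lambda}\,s_\lambda,\qquad\ell(\lambda)\le N
\]
(see \cite{KS} for the case of Jack polynomials). In view of \eqref{e:phi}, this means that
\[
\Lambda^{N+1}_{\alpha,N}\varphi_\alpha^N(\cdot,\uu)=\varphi_\alpha^{N+1}(\cdot,(\uu,0)).
\]
Hence both measures in (i) have the transform $\varphi^{N+1}_\alpha(\xx,(\uu,0))\,\varphi_\alpha^{N+1}(\yy,(\uu,0))$, and they coincide.

(ii) The generating function of the Laguerre polynomials shows that $T^1_{\alpha,t}$ maps ${}_0F_1(\alpha+1;xu)$ to $e^{(1-e^{-t})u}\,{}_0F_1(\alpha+1;e^{-t}xu)$. The transition density of $T^N_{\alpha,t}$ is the Karlin--McGregor determinant multiplied by $e^{N(N-1)t/2}\Delta_N(\yy)/\Delta_N(\xx)$. The determinantal formula in \eqref{e:phi} therefore gives
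\[
T^N_{\alpha,t}\varphi^N_\alpha(\cdot,\uu)=e^{(1-e^{-t})\sum_ku_k}\,\varphi^N_\alpha(\cdot,e^{-t}\uu).
\]
The measures $\delta_\xx\Theta_\yy T^N_{\alpha,t}$ and $\delta_\xx T^N_{\alpha,t}\Theta_{e^{-t}\yy}$ have finite exponential moments, by the support bound in Theorem~\ref{t:1}. Since $\varphi^N_\alpha(e^{-t}\yy,\uu)=\varphi^N_\alpha(\yy,e^{-t}\uu)$, both have the transform
\[
e^{(1-e^{-t})\sum_ku_k}\,\varphi^N_\alpha(\xx,e^{-t}\uu)\,\varphi^N_\alpha(\yy,e^{-t}\uu).
\]
Thus they are equal.
\qed

\end{document}
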